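\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Peak}{\mathrm{Peak}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Summands and isomorphisms of diagram modules]{Indecomposable summands and isomorphisms of diagram modules}
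\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$0$-Hecke algebra, $0$-Hecke-Clifford algebra, diagram module, Bruhat order, dual plactic class}

\begin{abstract}
We determine exactly which sets of tableaux, and more generally which finite subsets of a Coxeter group, carry the $0$-Hecke action used by Searles to construct diagram modules and supermodules. We prove that each such set has a canonical partition indexing the indecomposable summands of its module, and that a summand determines its part up to a descent-preserving right translation. As applications, we solve the isomorphism problem for the indecomposable modules and for the tableau-cyclic ones, and complete the classification of dual plactic class modules begun by Kim, Lee and Oh (2026). We also show that the isomorphism criterion fails for general poset modules, and that indecomposability of a diagram module can depend on the characteristic of the field.
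\end{abstract}

\maketitle

\section{Introduction}

The \emph{$0$-Hecke algebra} $H_W(0)$ of a Coxeter group $W$ is the degeneration at $q=0$ of its Hecke algebra. For finite $W$, Norton \cite{Norton} found the simple and the projective indecomposable modules. For symmetric groups, the \emph{quasisymmetric characteristic} of Duchamp, Krob, Leclerc and Thibon \cite{DKLT} records the composition factors of a module as a quasisymmetric function, and the \emph{peak characteristic} of Bergeron, Hivert and Thibon \cite{BHT} does the same for supermodules of $0$-Hecke-Clifford algebras. Since these algebras are in general not semisimple, the characteristic does not tell us how a module decomposes, or whether two modules are isomorphic.

Many of the modules that arise in combinatorics are spanned by a subset $X$ of $W$, on which each generator acts by a scalar or by a step upwards in weak order. Examples are the poset modules of Duchamp, Hivert and Thibon \cite{DHT} and the weak Bruhat interval modules of Jung, Kim, Lee and Oh \cite{JKLO}. The main theorem of Searles \cite{Searles} states that if the set $X$ of reading words of a family of tableaux is \emph{ascent-compatible}, then this rule yields a \emph{diagram module} $\N_X$ and an induced supermodule, whose characteristics are sums over $X$. Defant and Searles \cite{DS} extended this sufficient condition to all Coxeter groups. Searles also asked when two diagram modules are isomorphic, and what their projective covers are \cite[Section 8]{Searles}.

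The isomorphism theorems that we know of all involve weak order intervals. Kim, Lee and Oh \cite{KLO} treated the intervals arising from skew shapes, and conjectured that two interval modules are isomorphic only if there is a descent-preserving isomorphism between the intervals. Liao, Yang and Yu \cite{LYY} proved this for all Coxeter groups. Very recently, Kim, Lee and Oh \cite{KLO2} obtained a similar criterion for the modules on two dual plactic classes of the same shape, provided that one of the classes is an interval.

In this paper, we replace ascent-compatibility by a necessary and sufficient condition, which we call \emph{admissibility} (Theorem~\ref{thm:criterion}), and we refine the characteristic formula to each indecomposable summand. Our main result is Theorem~\ref{thm:main}, which holds for every Coxeter group and over every field. It states that an admissible set $X$ has a canonical partition into \emph{blocks}, that $\N_X$ has one indecomposable summand for each block, and that the composition factors of this summand are given by the descent sets in the block. Moreover, if summands of $\N_X$ and $\N_Y$ are isomorphic, then right multiplication by a single element of $W$ carries one block onto the other and preserves all descent sets. The proof rests on a way of discarding terms from a product of homomorphisms, according to conditions in Bruhat order, so that what remains is still a homomorphism.

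We then apply this to the isomorphism problem. An indecomposable module $\N_X$ determines $X$ up to descent-preserving right translation (Theorem~\ref{thm:iso}). A separate short argument gives the same conclusion among the modules generated by one basis element, and this case contains the isomorphism theorem of \cite{LYY}. We deduce the criterion of \cite{KLO2} for all dual plactic classes, with no interval hypothesis (Theorem~\ref{thm:plactic}). For finite $W$ we also give the projective cover and injective hull of every $\N_X$ (Theorem~\ref{thm:cover}). These were computed for various families of intervals in, e.g., \cite{BS,CNO,KLO}.

One might hope for more, and in Section~\ref{sec:limits} we disprove the natural strengthenings. Two poset modules can be isomorphic although their underlying sets are not translates. For each prime $p$ there is an ascent-compatible set whose module is decomposable exactly in characteristic $p$, so the blocks have no description that is independent of the field. Finally, a summand of $\N_X$ need not be of the form $\N_Y$, and a matching of blocks need not come from an isomorphism. We do not obtain a combinatorial classification of all the decomposable modules, and we close with the cases of this problem that seem most approachable.

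\section{Background}

\subsection{Coxeter groups}
Let $(W,S)$ be a Coxeter system with identity $e$ and length function $\ell$. We write $\le$ for Bruhat order, $\lessdot$ for its covering relation, and $[x,y]_L$ for an interval in the left weak order $\le_L$. The \emph{descent set} of $x$ is $\Des(x)=\{s\in S: sx<x\}$, and the other elements of $S$ are the \emph{ascents} of $x$. Let $\Phi^+$ be the set of positive roots and $\alpha_s$ the simple root of $s$. If a reflection $t$ has positive root $\beta$, then $w<tw$ if and only if $w^{-1}\beta>0$. We use the following facts.

\begin{enumerate}
\item[(C1)] (Lifting property, \cite[Proposition 2.2.7]{BB}.) If $x<sx$ and $y<sy$, then the relations $x\le y$, $x\le sy$ and $sx\le sy$ are equivalent.
\item[(C2)] A Bruhat interval of length two has exactly two interior elements \cite[Lemma 2.7.3]{BB}.
\item[(C3)] A subgroup $W'$ generated by reflections is a Coxeter group, with canonical generators $S'\supseteq S\cap W'$ and length function $\ell'$, whose reflections are the reflections of $W$ that it contains. Each right coset of $W'$ has an element $c$ such that
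\[w'c<tw'c \iff \ell'(w')<\ell'(tw')\]
for all $w'\in W'$ and all reflections $t\in W'$; for the coset $W'$ itself, $c=e$. If $W'$ is generated by four reflections with $t_1t_2=t_3t_4\ne e$, then $|S'|=2$. See \cite{Dyer1} and \cite[Theorem 1.4, Lemma 3.1]{Dyer2}.
\item[(C4)] The Tits cone is convex, and the stabilizer of each of its points is generated by reflections \cite[Section 5.13]{Humphreys}.
\end{enumerate}

For $W=\SG_n$ we identify $s_i$ with $i$. In one-line notation, $s_ix$ is obtained from $x$ by exchanging the values $i$ and $i+1$, and $i\in\Des(x)$ when $i+1$ precedes $i$.

\subsection{$0$-Hecke algebras and diagram modules}
Fix a field $\kk$. The $\kk$-algebra $H_W(0)$ has generators $\pi_s$ for $s\in S$, subject to $\pi_s^2=-\pi_s$ and the braid relations of $W$. For $I\subseteq S$, let $\F_I$ be the one-dimensional module on which $\pi_s$ acts by $-1$ if $s\in I$ and by $0$ otherwise. When $W$ is finite these are all the simple modules \cite{Norton}.

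All subsets $X,Y$ of $W$ that we consider are finite. Let $\N_X$ be the vector space with basis $X$, equipped with the operators
\begin{equation}\label{eq:action}
\pi_sx=\begin{cases}-x&\text{if } s\in\Des(x)\\ sx&\text{if } s\notin\Des(x) \text{ and } sx\in X\\ 0&\text{if } s\notin\Des(x)\text{ and } sx\notin X.\end{cases}
\end{equation}
In the last case the ascent $s$ is \emph{attacking}. The set $X$ is \emph{ascent-compatible} if whether an ascent $s$ of $x\in X$ is attacking depends only on the reflection $x^{-1}sx$. In this case $\N_X$ is an $H_W(0)$-module \cite{Searles}, \cite[Theorem 3.1]{DS}. The diagram modules of \cite{Searles} are the case $W=\SG_n$, with each tableau identified with its reading word. The modules of \cite{JKLO,KLO,KLO2,LYY} differ from those given by (\ref{eq:action}) by signs of basis elements and a twist by the automorphism $\pi_s\mapsto-1-\pi_s$. This affects neither isomorphism nor decomposability.

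We regard $X$ as a directed graph, with an edge $x\to sx$ colored $s$ whenever $x,sx\in X$ and $x<sx$. We say $X$ is \emph{convex} if $[x,y]_L\subseteq X$ for all $x\le_Ly$ in $X$. We call $Y$ a \emph{translate} of $X$ if there is $d\in W$ such that
\[Y=Xd\qquad\text{and}\qquad \Des(xd)=\Des(x)\text{ for all }x\in X.\]
The map $x\mapsto xd$ is then an isomorphism of colored directed graphs, and it commutes with the operators (\ref{eq:action}).

\section{Modules from admissible sets}

\subsection{A necessary and sufficient condition}

\begin{definition}
A set $X\subseteq W$ is \emph{admissible} if $[x,y]_L\subseteq X$ whenever there is a directed path from $x$ to $y$ in $X$.
\end{definition}

In particular convex sets are admissible.

\begin{example}\label{ex:small}
The set $X=\{1324,2314,1423\}$ has two edges, both leaving $1324$, so it is admissible. It is not ascent-compatible. The ascent $3$ occupies the same positions in $1324$ and in $2314$, but is attacking only in the latter.
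\end{example}

\begin{theorem}\label{thm:criterion}
For $X\subseteq W$ the following are equivalent.
\begin{enumerate}
\item The operators \eqref{eq:action} make $\N_X$ an $H_W(0)$-module.
\item Whenever distinct ascents $s,t$ of $x\in X$ generate a finite group, with longest element $w$, either both or neither of the two maximal chains of $[x,wx]_L$ lie in $X$.
\item The set $X$ is admissible.
\end{enumerate}
\end{theorem}
\begin{proof}
Given $t_1,\dots,t_m\in S$ and $x_0\in X$, put $x_i=\max(x_{i-1},t_ix_{i-1})$. By (\ref{eq:action}),
\begin{equation}\label{eq:word}
\pi_{t_m}\cdots\pi_{t_1}x_0=\begin{cases}(-1)^{m-\ell(x_m)+\ell(x_0)}x_m&\text{if all }x_i\in X\\0&\text{otherwise.}\end{cases}
\end{equation}
Applying this to the two sides of a braid relation shows that (1) implies (2).

The maximal chains of $[x,y]_L$ correspond to the reduced words of $yx^{-1}$, and any two of these are connected by braid moves. By (2), a braid move takes a chain lying in $X$ to another such chain. Hence (2) implies (3).

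Assume (3). The relation $\pi_s^2=-\pi_s$ holds for any $X$. For either side of the braid relation between $s$ and $t$, the sequence $x_0,\dots,x_m$ is a directed path in $W$, possibly with repetitions, ending at the longest element of $\langle s,t\rangle x_0$. By (3), if one of these two paths lies in $X$ then so does the other. The braid relation now follows from (\ref{eq:word}).
\end{proof}

\subsection{Projective covers and injective hulls}
For $I\subseteq S$, an \emph{$I$-component} of $X$ is a connected component of the undirected graph on $X$ formed by the edges with colors in $I$. Let $\mathrm{Top}(X)$ be the set of $x\in X$ such that $\Des(y)\subseteq\Des(x)$ for all $y$ in the $\Des(x)$-component of $x$. Let $\mathrm{Soc}(X)$ be the set of $x\in X$ such that $\Des(y)\supseteq\Des(x)$ for all $y$ in the $(S\setminus\Des(x))$-component of $x$.

\begin{theorem}\label{thm:cover}
Let $W$ be finite and $X$ admissible, and write $\mathbf P_I$ and $\mathbf J_I$ for the projective cover and injective hull of $\F_I$. The projective cover and injective hull of $\N_X$ are
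\[\bigoplus_{x\in\mathrm{Top}(X)}\mathbf P_{\Des(x)}\qquad\text{and}\qquad\bigoplus_{x\in\mathrm{Soc}(X)}\mathbf J_{\Des(x)}.\]
\end{theorem}
\begin{proof}
The multiplicities are $\dim\Hom(\N_X,\F_I)$ and $\dim\Hom(\F_I,\N_X)$. A function on $X$ defines a homomorphism to $\F_I$ exactly when it changes sign along each edge with color in $I$, and vanishes on each element having a descent outside $I$ or an attacking ascent in $I$. So the first dimension counts the $I$-components $C$ containing no element of these two kinds.

A longest element $x$ of such a component has $\Des(x)=I$, so $x\in\mathrm{Top}(X)$. Conversely, let $x\in\mathrm{Top}(X)$ have descent set $I$, and let $C$ be its $I$-component. Then $x$ is the greatest element of $\langle I\rangle x$ in weak order, and is the only element of this coset with descent set $I$. If $y\in C$ has a directed path to $x$ in $C$, then so does each of its neighbors in $C$, and $y$ has no attacking ascent $s\in I$, because $sy\in[y,x]_L\subseteq X$ for every ascent $s\in I$. Hence $C$ is one of the components being counted.

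Similarly, a vector defines a homomorphism from $\F_I$ exactly when its coefficients are constant on $(S\setminus I)$-components, and vanish at each $y$ that has an ascent in $I$ or a descent $s\notin I$ with $sy\notin X$. The same argument, with shortest elements in place of longest ones, gives the second formula.
\end{proof}

\section{Indecomposable summands}

From now on $X$, $Y$ and the $X_i$ are admissible. For a linear map $f:\N_X\to\N_Y$, let $f(x,y)$ be the coefficient of $y$ in $f(x)$, and put $f(x,y)=0$ if $x\notin X$ or $y\notin Y$. The image of $\pi_s$ is spanned by the basis elements with descent $s$. So for a homomorphism $f$,
\begin{equation}\label{eq:monotone}
f(x,y)\ne0\quad\text{implies}\quad\Des(x)\subseteq\Des(y).
\end{equation}
If $f$ is an endomorphism and $x\to sx$ is an edge, then comparing coefficients of $sx$ in $f(\pi_sx)=\pi_sf(x)$ gives
\begin{equation}\label{eq:edge}
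f(x,x)-f(sx,sx)=f(x,sx).
\end{equation}
Constraining endomorphisms by descent sets in this way is a familiar step in proofs of indecomposability; see, e.g., \cite{BBSSZ,TvW}.

\begin{definition}
Two elements $x,y\in X$ lie in the same \emph{block} of $X$ if $f(x,x)=f(y,y)$ for all $f\in\End(\N_X)$.
\end{definition}

The blocks can thus be found by solving linear equations. Call an edge $x\to sx$ a \emph{Knuth edge} if $\Des(x)\not\subseteq\Des(sx)$; in $\SG_n$ these are the elementary dual Knuth moves. By (\ref{eq:monotone}) and (\ref{eq:edge}), the two ends of a Knuth edge lie in the same block.

\subsection{Truncating products of homomorphisms}
A sequence $(w_0,\dots,w_m)$ in $W$ is \emph{$s$-monotone} if $s\in\Des(w_{i-1})$ implies $s\in\Des(w_i)$ for all $i$.

\begin{definition}
A set $\Omega\subseteq W^{m+1}$ is \emph{stable} if the following holds for each $s\in S$. Whenever $(w_i)$ and $(w_i')$ are $s$-monotone and $w_i'\in\{w_i,sw_i\}$ for all $i$, either both sequences lie in $\Omega$ or neither does.
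\end{definition}

\begin{lemma}\label{lem:truncate}
Let $f_i:\N_{X_{i-1}}\to\N_{X_i}$ be homomorphisms for $1\le i\le m$, and let $\Omega\subseteq W^{m+1}$ be stable. Then
\[f_\Omega(x,y)=\sum_{\substack{(w_0,\dots,w_m)\in\Omega\\ w_0=x,\ w_m=y}}\ \prod_{i=1}^mf_i(w_{i-1},w_i)\]
defines a homomorphism $f_\Omega:\N_{X_0}\to\N_{X_m}$.
\end{lemma}
\begin{proof}
Fix $s\in S$. For a coset $O=\{w,sw\}$, let $p_O$ be the coordinate projection onto the span of the basis elements lying in $O$. It commutes with $\pi_s$. Given cosets $O_0,\dots,O_m$, the terms indexed by all sequences in $O_0\times\dots\times O_m$ add up to the matrix of
\[p_{O_m}f_m\,p_{O_{m-1}}\cdots p_{O_1}f_1\,p_{O_0}.\]
By (\ref{eq:monotone}) only the $s$-monotone sequences contribute, and by stability either all or none of these lie in $\Omega$. Hence $f_\Omega$ is a sum of maps of the displayed form, each of which commutes with $\pi_s$.
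\end{proof}

Call $f\in\End(\N_X)$ \emph{triangular} if $f(x,y)=0$ unless $x\le y$.

\begin{lemma}\label{lem:idempotents}
There are orthogonal triangular idempotents $\eps_B\in\End(\N_X)$, indexed by the blocks $B$ of $X$ and summing to the identity, such that $\eps_B(x,x)$ is $1$ for $x\in B$ and $0$ otherwise.
\end{lemma}
\begin{proof}
By (C1) the set $\{(x,y):x\le y\}$ is stable. So by Lemma~\ref{lem:truncate}, every endomorphism has the same diagonal as a triangular one. On the algebra of triangular endomorphisms, taking the diagonal is an algebra homomorphism to $\kk^X$ with nilpotent kernel. Its image is a unital subalgebra whose members are constant on blocks and separate distinct blocks, so it contains the indicator function of each block. Now lift these orthogonal idempotents through the nilpotent kernel.
\end{proof}

\subsection{Right translation and Bruhat order}
To prove that the $\eps_B$ are primitive we need stable sets that detect right translations. Fix $d\in W$, and define
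\begin{align*}
U_d&=\{(z,w): z\le w,\text{ and } zd<ud\text{ whenever } z\lessdot u\le w\},\\
D_d&=\{(w,z): w\le z,\text{ and } ud<zd\text{ whenever } w\le u\lessdot z\}.
\end{align*}
These are conditions on the roots labelling the atoms and coatoms of a Bruhat interval. The next two lemmas are closely related to the study of the cones spanned by such roots by Jahn and Stump \cite{JS}; we give direct proofs.

\begin{lemma}\label{lem:diamond}
Suppose $z\lessdot sz\lessdot u\lessdot su$, and let $v\neq sz$ be the other element strictly between $z$ and $u$. If $zd<szd$ and $zd<vd$, then $szd<ud$. The same holds with all inequalities reversed.
\end{lemma}
\begin{proof}
Write $v=tz$ and $u=t_1sz=t_2tz$ with $t,t_1,t_2$ reflections, so $t\ne s$. By (C3), $W'=\langle s,t,t_1,t_2\rangle$ is dihedral, with canonical generators $s$ and $r$, say. Write $z=z'c$ and $u=u'c$ as in (C3). A Bruhat cover of $W$ given by a reflection of $W'$ changes $\ell'$ by exactly one, since otherwise it could be refined within the coset. So $\ell'(u')=\ell'(sz')+1$. In $W'$, the element $sz'$ has a reduced word beginning with $s$, while $u'$ does not. Reduced words in $W'$ alternate, so $u'=rsz'$, that is, $u=rsz$.

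Now write $zd=y'c'$ as in (C3). By hypothesis both $sy'$ and $ty'$ are longer than $y'$ in $W'$. If $rsy'$ were shorter than $sy'$, then $sy'$ would be the longest element of $W'$ and the only element longer than $y'$, forcing $t=s$. Hence $szd<rszd=ud$.

In the reversed situation $\ell'(u')=\ell'(sz')-1$, and $u'$ has a reduced word beginning with $s$ while $sz'$ does not. So again $u=rsz$. Both $sy'$ and $ty'$ are shorter than $y'$. If $rsy'$ were longer than $sy'$, then $sy'=e$, which again forces $t=s$.
\end{proof}

\begin{lemma}\label{lem:cone}
Suppose $z<sz$, $zd<szd$ and $w<sw$. Then all or none of the pairs $(z,w)$, $(z,sw)$, $(sz,sw)$ lie in $U_d$, and all or none of $(sw,sz)$, $(w,sz)$, $(w,z)$ lie in $D_d$.
\end{lemma}
\begin{proof}
We prove the first statement; reversing the order throughout proves the second. By (C1) we may assume that $z\le w$, $z\le sw$ and $sz\le sw$ all hold. If $z\lessdot u$ and $u\ne sz$, then (C1) shows that $u<su$, and that $u\le w$ if and only if $u\le sw$. Since $zd<szd$, it follows that $(z,w)\in U_d$ if and only if $(z,sw)\in U_d$.

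Also by (C1), the map $u\mapsto su$ is a bijection
\[\{u: z\lessdot u\le sw,\ u\ne sz\}\longrightarrow\{u: sz\lessdot u\le sw,\ s\in\Des(u)\}.\]
For $u$ in the first set, $zd<ud$ if and only if $szd<sud$, because $uz^{-1}\neq s$ and $s$ permutes $\Phi^+\setminus\{\alpha_s\}$. Hence $(sz,sw)\in U_d$ implies $(z,sw)\in U_d$. For the converse, it remains to consider $u$ with $sz\lessdot u\le sw$ and $u<su$. The other element $v$ between $z$ and $u$ satisfies $z\lessdot v\le sw$, so $zd<vd$. Lemma~\ref{lem:diamond} then gives $szd<ud$, as required.
\end{proof}

For $z\in W$, put $R_d(z)=\{\beta\in\Phi^+: d^{-1}\beta<0\text{ and }z\beta<0\}$. For $R\subseteq\Phi^+$, define
\[\Omega(d,R)=\{(x,zd,x') : (x,z)\in D_d,\ (z,x')\in U_d,\ R_d(z)=R\}.\]
Note that $(x,y,x)\in\Omega(d,R)$ if and only if $y=xd$ and $R_d(x)=R$.

\begin{lemma}\label{lem:stable}
The set $\Omega(d,R)$ is stable.
\end{lemma}
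\begin{proof}
Let $(x,zd,x')\in\Omega(d,R)$ be $s$-monotone. We claim $s$ is a descent of both or neither of $z$ and $zd$. If it is a descent of $zd$ only, then $s\in\Des(x')$, so $z\lessdot sz\le x'$ by (C1). The definition of $U_d$ gives $zd<szd$, a contradiction. If it is a descent of $z$ only, then $s\notin\Des(x)$, so $x\le sz\lessdot z$. The definition of $D_d$ gives $szd<zd$, again a contradiction.

Thus $z_0=\min(z,sz)$ satisfies $z_0d<sz_0d$. The only positive root that $z$ and $sz$ send to roots of opposite signs is $\beta=z_0^{-1}\alpha_s$, and $d^{-1}\beta=(z_0d)^{-1}\alpha_s>0$. Hence $R_d(sz)=R_d(z)$.

Now let $(x_1,z_1d,x_1')$ be an $s$-monotone triple obtained from ours by multiplying some entries by $s$. By the claim, $(x,z,x')$ and $(x_1,z_1,x_1')$ are also $s$-monotone. So Lemma~\ref{lem:cone} gives $(x_1,z_1)\in D_d$ and $(z_1,x_1')\in U_d$, and the new triple lies in $\Omega(d,R)$.
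\end{proof}

\begin{lemma}\label{lem:noauto}
Let $B\subseteq W$ be finite and nonempty. If $Bd=B$ and $R_d$ is constant on $B$, then $d=e$.
\end{lemma}
\begin{proof}
Choose $p$ in the open fundamental chamber, so $\langle p,\beta\rangle>0$ for $\beta\in\Phi^+$. The point $q=\sum_{x\in B}x^{-1}p$ lies in the Tits cone and is fixed by $d$. If $d\ne e$, then by (C4) and (C3) there is a reflection $t$ fixing $q$ with $td<d$. Its positive root $\beta$ satisfies $d^{-1}\beta<0$ and
\[0=\langle q,\beta\rangle=\sum_{x\in B}\langle p,x\beta\rangle.\]
But the roots $x\beta$ all have the same sign, since $R_d$ is constant on $B$. This is a contradiction.
\end{proof}

\subsection{The decomposition theorem}
Let $f_i:\N_{X_{i-1}}\to\N_{X_i}$ be homomorphisms for $1\le i\le m$, where $X_0=X_m=X$. A \emph{closed walk} for these maps is a sequence $(y_0,\dots,y_m)$ such that $y_0=y_m$ and $f_i(y_{i-1},y_i)\ne0$ for all $i$.

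\begin{proposition}\label{prop:walk}
Let $(y_0,\dots,y_m)$ be a closed walk, let $B_i$ be the block of $X_i$ containing $y_i$, and put $d_i=y_0^{-1}y_i$.
\begin{enumerate}
\item For each $x\in B_0$, the sequence $(xd_0,\dots,xd_m)$ is a closed walk for the same maps.
\item We have $B_i=B_0d_i$, and $\Des(xd_i)=\Des(x)$ for all $x\in B_0$.
\item If $B_i=B_0$, then $y_i=y_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $c(x)=\prod_if_i(xd_{i-1},xd_i)$. Let $\Omega$ consist of the sequences $(w_0,\dots,w_m)$ with
\[(w_0,w_i,w_m)\in\Omega(d_i,R_{d_i}(y_0))\quad\text{for all }0<i<m.\]
Subsequences of $s$-monotone sequences are $s$-monotone, so $\Omega$ is stable by Lemma~\ref{lem:stable}. By Lemma~\ref{lem:truncate}, $f_\Omega$ is an endomorphism of $\N_X$. Its diagonal entry at $x$ is $c(x)$ if $R_{d_i}(x)=R_{d_i}(y_0)$ for all $i$, and is $0$ otherwise. This entry is nonzero at $y_0$, and it is constant on $B_0$ by the definition of a block. Therefore $c$ and all the $R_{d_i}$ are constant on $B_0$. This proves (1), and the statement about descents follows from (\ref{eq:monotone}).

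Let $g\in\End(\N_{X_i})$. After adding a scalar to $g$ we may assume $g(y_i,y_i)\ne0$. Inserting $g$ after $f_i$ and repeating $y_i$ gives another closed walk, so $c(x)g(xd_i,xd_i)$ is constant on $B_0$. Hence the diagonal of $g$ is constant on $B_0d_i$, and so $B_0d_i\subseteq B_i$. Starting the original walk at $y_i$ instead gives $B_id_i^{-1}\subseteq B_0$. This proves (2), and (3) follows from Lemma~\ref{lem:noauto}.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $X$ be an admissible subset of a Coxeter group. There is a decomposition
\[\N_X=\bigoplus_B\E_{X,B},\]
indexed by the blocks $B$ of $X$, with the following properties.
\begin{enumerate}
\item The composition factors of $\E_{X,B}$, with multiplicity, are $\F_{\Des(x)}$ for $x\in B$.
\item Each $\E_{X,B}$ is indecomposable.
\item If $Y$ is admissible and $\E_{X,B}\cong\E_{Y,B'}$, then $B'$ is a translate of $B$.
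\end{enumerate}
\end{theorem}
\begin{proof}
Let $\E_{X,B}$ be the image of the idempotent $\eps_B$ of Lemma~\ref{lem:idempotents}.

(1): List $X$ in order of weakly decreasing length. The spans of the initial segments form a composition series of $\N_X$, with factor $\F_{\Des(x)}$ at $x$. The triangular map $\eps_B$ preserves this series, and acts on the factor at $x$ by $1$ if $x\in B$ and by $0$ otherwise.

(2): Consider the preorder on $X$ generated by the pairs $(x,y)$ such that $f(x,y)\ne0$ for some $f\in\End(\N_X)$, and call its equivalence classes \emph{classes}. For a class $C$, let $f_C$ be the submatrix of $f$ with rows and columns in $C$. With the classes suitably ordered, all endomorphisms are block triangular matrices with diagonal submatrices $f_C$. So $f\mapsto f_C$ respects composition, and $f$ is nilpotent if every $f_C$ is zero.

Any two elements of a class lie on a closed walk for some endomorphisms of $\N_X$. By Proposition~\ref{prop:walk}(3), a class meets each block at most once. By parts (1) and (2) of that proposition, all classes that meet $B$ meet the same collection of blocks.

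It follows that the triangular idempotent $(\eps_B)_C$ has rank one if $C$ meets $B$, and is zero otherwise. Let $f=\eps_Bf\eps_B$ be an endomorphism. If $C$ meets $B$, then $f_C=\lambda_C(\eps_B)_C$, where
\[\lambda_C=\operatorname{tr}f_C=\sum_{y\in C}f(y,y).\]
Since $f(y,y)$ depends only on the block of $y$, this scalar has the same value $\lambda$ for all such $C$. Hence $f-\lambda\eps_B$ is nilpotent. So every endomorphism of $\E_{X,B}$ is a scalar plus a nilpotent, and $\E_{X,B}$ is indecomposable.

(3): An isomorphism and its inverse give homomorphisms $f:\N_X\to\N_Y$ and $h:\N_Y\to\N_X$ with $h\,\eps_{B'}^m f=\eps_B$, where we take $m=|Y|$. The diagonal entry of this product at $x\in B$ is $1$. So there is a closed walk $(x,y_0,\dots,y_m,x)$ for the maps $f,\eps_{B'},\dots,\eps_{B'},h$. Here $y_0\le\dots\le y_m$ lie in $Y$, so $y_{i-1}=y_i$ for some $i$. Then $\eps_{B'}(y_i,y_i)\ne0$, so $y_i\in B'$, and Proposition~\ref{prop:walk}(2) applies.
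\end{proof}

\begin{corollary}\label{cor:knuth}
The module $\N_X$ is indecomposable if and only if $X$ is a single block. In particular, it is indecomposable over every field if $X$ is connected by Knuth edges.
\end{corollary}

\begin{example}
Let $W$ be finite with longest element $w_0$, and let $X=[u,w_0]_L$. Write $\pi_w$ for the product of generators along a reduced word of $w$, and define $u*w$ by $\pi_u\pi_w=\pm\pi_{u*w}$. Then $\N_X$ is the left ideal $H_W(0)\pi_u$. Since $H_W(0)$ is self-injective \cite{Fayers}, its endomorphisms are right multiplications, and they are spanned by the $\pi_w$ with $u*w\in X$. The diagonal entry of $\pi_w$ at $x$ is $(-1)^{\ell(w)}$ if the set $J$ of generators occurring in $w$ consists of right descents of $x$, and is $0$ otherwise. A high power of $\pi_w$ is $\pm\pi_{w_0(J)}$, where $w_0(J)$ is the longest element of $\langle J\rangle$. So two elements lie in the same block exactly when their right descent sets contain the same sets $J$ with $u*w_0(J)\in X$. For $u=e$ we recover Norton's decomposition of $H_W(0)$ by descent classes.
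\end{example}

We record what this says about the construction of \cite{Searles}. Let $W=\SG_n$ and $\kk=\mathbb C$. The $0$-Hecke-Clifford algebra $HCl_n(0)$ is a free right $H_n(0)$-module on the Clifford monomials $c_A$, $A\subseteq[n]$, so the induction functor $\Ind$ is exact. The characteristic maps satisfy $ch([\F_I])=F_I$ \cite{DKLT} and $\widetilde{ch}([\Ind\,\F_I])=K_{\Peak(I)}$ \cite{BHT}. Here $F$ and $K$ denote the fundamental quasisymmetric functions and the peak functions, indexed by sets, and $\Peak(I)=\{i\in I: i>1,\ i-1\notin I\}$.

\begin{corollary}\label{cor:super}
Let $X\subseteq\SG_n$. There is an $HCl_n(0)$-supermodule with basis $\{c_Ax: A\subseteq[n],\ x\in X\}$, in which the $\pi_i$ act on $X$ by \eqref{eq:action}, if and only if $X$ is admissible. In that case $\Ind\,\N_X=\bigoplus_B\Ind\,\E_{X,B}$ is such a supermodule, and
\[ch([\E_{X,B}])=\sum_{x\in B}F_{\Des(x)},\qquad \widetilde{ch}([\Ind\,\E_{X,B}])=\sum_{x\in B}K_{\Peak(\Des(x))}.\]
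\end{corollary}
\begin{proof}
In such a supermodule the span of $X$ is an $H_n(0)$-module, so $X$ is admissible by Theorem~\ref{thm:criterion}. The rest follows from Theorem~\ref{thm:main}(1) and the exactness of $\Ind$.
\end{proof}

\section{Isomorphisms}

\subsection{Indecomposable and tableau-cyclic modules}
Following \cite{Searles}, we call $\N_X$ \emph{tableau-cyclic} if it is generated by one element of $X$. Equivalently, the directed graph $X$ has a unique source.

\begin{theorem}\label{thm:iso}
Let $X$ and $Y$ be admissible, and suppose that one of the following holds.
\begin{enumerate}
\item The module $\N_X$ is indecomposable.
\item Each of $X$ and $Y$ has a unique source.
\item Each of $X$ and $Y$ has a unique sink.
\end{enumerate}
Then $\N_X\cong\N_Y$ if and only if $Y$ is a translate of $X$.
\end{theorem}
\begin{proof}
Translates give isomorphic modules. Conversely, let $f:\N_X\to\N_Y$ be an isomorphism. In case (1), $X$ and $Y$ are single blocks, and Theorem~\ref{thm:main}(3) applies.

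In case (2), let $u$ and $u'$ be the sources and put $d=u^{-1}u'$. Let $X(j)$ be the set of elements of $X$ of length $\ell(u)+j$. The submodule $\N_X^j$ that it generates is spanned by the $X(i)$ with $i\ge j$. Use the same notation for $Y$. We show by induction on $j\geq 0$ that $x\mapsto xd$ is a descent-preserving bijection $X(j)\to Y(j)$.

Let $x\in X(j)$ be reached from $u$ by a path with colors $t_1,\dots,t_j$. By induction, multiplying this path by $d$ gives a directed path in $W$ from $u'$ to $xd$. Each $y\in Y$ satisfies $y\ge u'$, and the maps $w\mapsto\max(w,t_iw)$ preserve Bruhat order by (C1). So by (\ref{eq:word}), $f(x)=\pi_{t_j}\cdots\pi_{t_1}f(u)$ is a combination of elements $\ge xd$. In particular
\[f(x)\in f(x,xd)\,xd+\N_Y^{j+1}.\]
Thus $f(\N_X^j)\subseteq\N_Y^j$, and equality holds by symmetry. The images of these $f(x)$ therefore generate $\N_Y^j/\N_Y^{j+1}$, in which each element of $Y(j)$ spans a submodule. Hence each $y\in Y(j)$ equals $xd$ for some $x\in X(j)$ with $f(x,y)\ne0$, and then $\Des(x)\subseteq\Des(y)$. The same argument for $f^{-1}$ completes the induction.

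In case (3), note that the transpose of $1+\pi_s$ sends the dual basis vector of $y$ to that of $\min(y,sy)$, read as zero if this element is not in the set. So the argument for (2) applies to the transposed maps, with the order reversed.
\end{proof}

\begin{example}
Both edges of the set $X$ in Example~\ref{ex:small} are Knuth edges, so $\N_X$ is indecomposable. A translate of an ascent-compatible set is ascent-compatible. Hence $\N_X$ is not isomorphic to any of the modules constructed in \cite{Searles,DS} from ascent-compatible sets, and Theorem~\ref{thm:criterion} enlarges that family even up to isomorphism.
\end{example}

Say that $X$ has \emph{ordered blocks} if its blocks can be numbered $B_1,B_2,\dots$ so that an edge from $B_i$ to $B_j$ occurs only when $i\ge j$.

\begin{proposition}\label{prop:ordered}
If $X$ has ordered blocks, then each block $B$ is admissible and $\E_{X,B}\cong\N_B$. If $Y$ also has ordered blocks, then $\N_X\cong\N_Y$ if and only if some bijection takes each block of $X$ to a block of $Y$ that is a translate of it.
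\end{proposition}
\begin{proof}
The span $\M_j$ of $B_1\cup\dots\cup B_j$ is a submodule, and $\M_j/\M_{j-1}=\N_{B_j}$. So $B_j$ is admissible by Theorem~\ref{thm:criterion}. The idempotent $\eta=\eps_{B_1}+\dots+\eps_{B_j}$ has rank $\dim\M_j$, and its submatrix on $B_1\cup\dots\cup B_j$ is unitriangular. Hence $\N_X=\M_j\oplus\ker\eta$ and $\M_j\cong\bigoplus_{i\le j}\E_{X,B_i}$. In particular $\M_{j-1}$ is a summand of $\M_j$, so $\M_j\cong\M_{j-1}\oplus\N_{B_j}$. Both statements now follow from the Krull--Schmidt theorem and Theorem~\ref{thm:main}.
\end{proof}

\subsection{Dual plactic classes}
A \emph{dual plactic class} is the set of all permutations in $\SG_n$ with a given Robinson--Schensted recording tableau. Its elements have a common right descent set, and by Knuth's theorem the dual plactic classes are the connected components of $\SG_n$ under Knuth edges. The only classes with one element are $\{e\}$ and $\{w_0\}$. Kim, Lee and Oh \cite{KLO2} proved the equivalence of (1) and (3) below for classes of the same shape, one of which is a weak order interval.

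\begin{theorem}\label{thm:plactic}
Every dual plactic class is admissible, and its module is indecomposable. For dual plactic classes $X,Y\subseteq\SG_n$ with more than one element, the following are equivalent.
\begin{enumerate}
\item The modules $\N_X$ and $\N_Y$ are isomorphic.
\item The set $Y$ is a translate of $X$.
\item The colored directed graphs $X$ and $Y$ are isomorphic.
\end{enumerate}
\end{theorem}
\begin{proof}
It is well known that the classes are convex. Indeed, if $x\le_Lz\le_Ly$, then by Greene's theorem \cite{Greene} the shapes of the first $k$ letters of $x$, $z$, $y$ weakly decrease in dominance order, for each $k$. So if $x$ and $y$ have the same recording tableau, then $z$ does too. Corollary~\ref{cor:knuth} and Theorem~\ref{thm:iso} now give indecomposability and the equivalence of (1) and (2). Clearly (2) implies (3).

Assume (3). Since $X$ is connected, the isomorphism is $x\mapsto xd$ for some $d$. Call $i$ \emph{bad} at $x\in X$ if it is a descent of exactly one of $x$ and $xd$. This depends only on the positions of $i$ and $i+1$ in $x$, and it implies $s_ix\notin X$, since directions of edges are preserved. We must show that nothing is bad.

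We claim that if $i$ is bad at $x$ and $j=i\pm1$ is not, then $s_jx$ and $s_is_jx$ lie in $X$. Call a permutation \emph{mixed} if exactly one of $i,j$ is a descent of it. Each coset of $\langle s_i,s_j\rangle$ is a hexagon, in which the mixed elements are those other than the top and bottom. A mixed element has exactly one mixed neighbor in its hexagon, joined to it by a Knuth edge. Exactly one of $x$ and $xd$ is mixed, and by symmetry we may assume it is $x$. As $s_ix\notin X$, its mixed neighbor is $s_jx$. So $s_jx\in X$ and $s_jxd\in Y$. Since $xd$ is not mixed, $s_jxd$ is mixed with mixed neighbor $s_is_jxd$. This lies in $Y$, proving the claim.

Suppose something is bad. Choose $x\in X$ and $a\ge0$ such that $a+1,\dots,a+m-1$ are all bad at $x$, with $m\ge2$ as large as possible. Let $P$ be the set of positions of the values $a+1,\dots,a+m$ in $x$. If $a+m<n$, put $x_0=x$ and $x_{l+1}=s_{a+m-l}x_l$ for $0\le l<m$. By maximality $a+m$ is not bad at $x$, so the claim gives $x_1,x_2\in X$. If $x_l,x_{l+1}\in X$ with $l\le m-2$, then $a+m-l-1$ is bad at $x_l$ and $a+m-l$ is not, so $x_{l+2}\in X$. Hence $x_m\in X$. In $x_m$, each value in a position of $P$ has increased by one, so $x_m$ satisfies our hypothesis with $a+1$ in place of $a$. Symmetrically, if $a>0$ these values can all be decreased by one.

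Therefore $X$ contains a permutation with its $m$ largest values in the positions $P$, and another with its $m$ smallest values there. These have the same right descent set, which forces $P=[n]$. But then every $i$ is bad at $x$, so $x$ lies on no edge and $|X|=1$, a contradiction.
\end{proof}

\section{Limits of the classification}\label{sec:limits}

\subsection{Poset modules}
The hypotheses of Theorem~\ref{thm:iso} cannot be dropped, even for connected ascent-compatible sets. In this subsection we represent $x\in\SG_n$ by the one-line notation of $x^{-1}$, so that $s_i$ exchanges positions $i$ and $i+1$ and descents are the usual descents of a word. The linear extensions of a poset on $[n]$ then form a connected ascent-compatible set, whose module is the poset module of \cite{DHT}.

\begin{proposition}\label{prop:poset}
There are two posets on $[6]$ whose modules are isomorphic, but whose sets of linear extensions are not isomorphic as colored graphs.
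\end{proposition}
\begin{proof}
Let $L$ be the set of shuffles of $25$ and $3614$, and put $x=253614$ and $y=361425$. Both have descent set $I=\{2,4\}$. The only edge of $L$ at $x$ is $235614\to x$, of color $2$, and the only edge at $y$ is $361245\to y$, of color $4$. So $x$ spans a submodule isomorphic to $\F_I$. The function equal to $1$ at $x$, to $-1$ at $235614$ and to $0$ elsewhere is a homomorphism $\N_L\to\F_I$, by the criterion in the proof of Theorem~\ref{thm:cover}. Hence this submodule is a summand. The same holds for $y$, so
\[\F_I\oplus\N_{L\setminus\{x\}}\cong\N_L\cong\F_I\oplus\N_{L\setminus\{y\}},\]
and $\N_{L\setminus\{x\}}\cong\N_{L\setminus\{y\}}$. These two sets are the linear extensions of the posets obtained from the chains $2\prec5$ and $3\prec6\prec1\prec4$ by adding $3\prec5$ and $2\prec4$ respectively. They have different numbers of edges of color $2$.
\end{proof}

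\subsection{Dependence on the field}
We return to the usual one-line notation. Let $G\subseteq\SG_4$ consist of
\[b_0=2413,\qquad b_1=2431,\qquad a_0=3412,\qquad a_1=3421,\]
whose descent sets are $\{1,3\}$, $\{1,3\}$, $\{2\}$, $\{1,2\}$. Its edges are the Knuth edges $b_0\to a_0$ and $b_1\to a_1$ of color $2$, and $a_0\to a_1$ of color $1$. It is convex, with greatest element $a_1$.

Regard $G^r$ as a subset of $(\SG_4)^r\subseteq\SG_{4r}$. The \emph{layer} of an element of $G^r$ is the set of $i\in[r]$ such that its $i$th coordinate has subscript $1$. Let $a_A$ (respectively, $b_A$) be the element of layer $A$ whose coordinates are all $a$'s (respectively, all $b$'s).

\begin{theorem}\label{thm:field}
For each $r\ge2$ there is an ascent-compatible set $X\subseteq\SG_{4r}$ such that $\N_X$ is decomposable if and only if $r-1=0$ in $\kk$.
\end{theorem}
\begin{proof}
Obtain $X$ from $G^r$ by deleting the minimal elements $b_A$ with $|A|\notin\{0,r-1\}$. This set is convex with a greatest element, so it is ascent-compatible by \cite[Theorem 3.3]{DS}. Each layer of $X$ is connected by Knuth edges, and so lies in one block.

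Put $a_0'=a_0+a_1$ and $a_1'=-a_1$, and define $b_0',b_1'$ likewise. Then $\N_G=\M_0\oplus\M_1$, where the submodule $\M_i$ is spanned by $a_i'$ and $b_i'$. Taking tensor products, on which each $\pi_{4i}$ acts by zero, gives $\N_{G^r}=\bigoplus_{C\subseteq[r]}\M_C$, with vectors $a_C',b_C'\in\M_C$ satisfying
\[(-1)^{|A|}a_A=\sum_{C\supseteq A}a_C',\qquad(-1)^{|A|}b_A=\sum_{C\supseteq A}b_C'.\]
So the $b_A$ that lie in $X$ span the vectors $\sum_Cu(C)b_C'$ with $u\in U$, where $U$ consists of the functions that are constant on the sets of size at most $r-2$ and satisfy
\begin{equation}\label{eq:hyperplane}
u([r])-\sum_{i=1}^ru([r]\setminus\{i\})+(r-1)u(\emptyset)=0.
\end{equation}

We claim that the diagonals of endomorphisms of $\N_X$, as functions of the layer, are exactly the functions $g$ with $gU\subseteq U$. Given such a $g$, the map acting on each $\M_C$ by $g(C)$ preserves the submodule $\N_X$ and has diagonal $g$. Conversely, let $f\in\End(\N_X)$. It preserves the image of $\pi=\prod_i\pi_{4i-2}$, which has basis $\{a_C'\}$. These are joint eigenvectors of the $\pi_{4i-3}$ with distinct systems of eigenvalues, so $f(a_C')=g(C)a_C'$ for some function $g$, and $g$ is the diagonal of $f$. Also $f$ preserves the intersection of the images of the $\pi_{4i-1}$, which is spanned by the $b_A\in X$. Since $\pi b_C'=a_C'$ and $f$ commutes with $\pi$, we get $gU\subseteq U$.

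If $r-1=0$ in $\kk$, the indicator function of the sets of size at least $r-1$ is such a $g$, so there is more than one block. Otherwise, let $gU\subseteq U$. As $1\in U$, the function $g$ is constant on the sets of size at most $r-2$. Multiplication by $g$ must then rescale the linear form in (\ref{eq:hyperplane}), all of whose coefficients are nonzero, so $g$ is constant. Now apply Corollary~\ref{cor:knuth}.
\end{proof}

\subsection{A summand is not determined by its block}
The ordering hypothesis in Proposition~\ref{prop:ordered} is also needed.

\begin{proposition}\label{prop:converse}
There are admissible sets $X,Y\subseteq\SG_{27}$ whose blocks can be matched by translations, but with $\N_X\not\cong\N_Y$. Moreover, $\N_X$ has a summand that is not isomorphic to $\N_Z$ for any admissible $Z$.
\end{proposition}
\begin{proof}
For a family $\Lambda$ of subsets of $[6]$, let $Z_\Lambda$ consist of the elements of $G^6$ that have layer in $\Lambda$ and at most one coordinate in $\{a_0,a_1\}$. A directed path in $Z_\Lambda$ changes only one coordinate and is an entire interval, so $Z_\Lambda$ is admissible.

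The span $V$ of the $b_A$, $A\in\Lambda$, is the intersection of the images of the $\pi_{4i-1}$. The module is the direct sum of $V$ and its six copies $\pi_{4i-2}V$. On the $i$th copy, $\pi_{4i-3}$ acts as the operator $p_i$ given by
\[p_ib_A=\begin{cases}-b_A&\text{if }i\in A\\ b_{A\cup\{i\}}&\text{if }i\notin A\text{ and }A\cup\{i\}\in\Lambda\\0&\text{otherwise.}\end{cases}\]
All remaining actions of generators on these seven spaces are by scalars independent of $\Lambda$. So homomorphisms between such modules, or direct sums of them, correspond to linear maps between the spaces $V$ that commute with all $p_i$.

Let $\Lambda$ consist of the sets in the six chains
\[\begin{array}{lll}12\subset123\subset1234,\quad&34\subset345\subset3456,\quad&56\subset156\subset1256,\\ 34\subset134\subset1234,&56\subset356\subset3456,&12\subset125\subset1256,\end{array}\]
and let $\Lambda'=\Lambda\setminus\{123\}$. Consider one of these chains $A\subset M\subset C$, in either family. The map sending $b_M$ to $b_M+b_C$, $b_A$ to $-b_M-b_C$, and the other basis vectors to zero commutes with all $p_i$. So the layer $M$ is a block.

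Next let $f$ commute with all $p_i$, and write $M=A\cup\{i\}$ and $C=M\cup\{j\}$, noting that $A\cup\{j\}\notin\Lambda$. Comparing coefficients of $b_C$ in $fp_ib_A=p_ifb_A$ and in $fp_jb_A=p_jfb_A$ gives
\[-f(b_M,b_C)=f(b_A,b_C)=f(b_A,b_M).\]
As in (\ref{eq:edge}), $f(b_A,b_A)-f(b_C,b_C)=f(b_A,b_M)+f(b_M,b_C)$, and this is zero. Any five of the chains connect the six sets of even size. So these six layers form a single block $B$, both in $Z_\Lambda$ and in $Z_{\Lambda'}$.

The permutations $213$ and $231$ have the same descent set and are not joined by an edge. In $\SG_{24}\times\SG_3$, put
\[X=Z_\Lambda\times\{213\},\qquad Y=(Z_{\Lambda'}\times\{213\})\cup(Z_{\{123\}}\times\{231\}).\]
Their blocks are matched by translations. However, $p_3p_4-p_4p_3$ has rank $2$ for $\Lambda$, rank $1$ for $\Lambda'$ and rank $0$ for $\{123\}$, so $\N_X\not\cong\N_Y$.

Finally, suppose the summand of $\N_X$ indexed by $B\times\{213\}$ were isomorphic to $\N_Z$. By Theorem~\ref{thm:main}, $Z$ would be a translate of this block. No edge joins two distinct layers of $B$, so $Z$ would be disconnected and $\N_Z$ decomposable, a contradiction.
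\end{proof}

\section{Future directions}

The examples of Section~\ref{sec:limits} leave room for sharper results on smaller families.
\begin{enumerate}
\item Are the blocks of a weak order interval, or of the set of linear extensions of a poset, independent of the field? A combinatorial rule for them would determine which interval modules and poset modules are indecomposable.
\item The sets in Proposition~\ref{prop:converse} are not ascent-compatible. Does the converse of Theorem~\ref{thm:main}(3) hold for poset modules? If so, their blocks would classify them up to isomorphism.
\item The supermodules $\Ind\,\E_{X,B}$ may decompose further, and distinct simple modules can induce isomorphic supermodules \cite{BHT}. Is there an analogue of Theorem~\ref{thm:main} for $HCl_n(0)$ in terms of peak sets?
\end{enumerate}

\end{document}
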